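\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[centering,includehead,width=15.1cm,height=22.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\eps}{\varepsilon}
\newcommand{\Aff}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\oo}{\mathfrak o}
\newcommand{\cc}{\mathbf c}
\newcommand{\dd}{\mathbf d}
\newcommand{\reg}{\mathrm{reg}}
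\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}

\title[Severi Degrees of Singular and Toric Varieties]{Universal Formulas for Severi Degrees\\ of Singular and Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{2020 Mathematics Subject Classification: Primary: 14N10. Secondary: 14C17, 14M25, 52B20.}}
\keywords{Enumerative geometry, Severi degrees, G\"ottsche's conjecture, singular varieties, lattice polytopes}

\begin{document}

\begin{abstract}
On a smooth projective variety, the divisors with prescribed singularities in a sufficiently ample linear system are counted by universal polynomials in Chern numbers. Ardila and Block asked what replaces this statement on a singular surface, and whether it has an analogue for every toric surface.

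We answer both questions in every dimension and for all isolated singularity types. Every variety, however singular, carries local characteristic classes such that the generating series of its Severi degrees is the exponential of a Riemann--Roch integral. For a lattice polytope with long edges, the exponent is a sum of volumes of faces, with universal weights depending only on normal cones. For $h$-transverse polytopes of any dimension with general, spread out slopes, the Severi degrees are also polynomial as a function of the variety. Finally, they remain piecewise quasipolynomial when the polytope has short edges or rational vertices.

Our main tool is a cluster expansion of tautological bundles on Hilbert schemes, which requires no smoothness.
\end{abstract}

\maketitle

\section{Introduction and Main Theorems}

\subsection{Severi degrees of smooth varieties.}
The classical \emph{Severi degree} counts the plane curves of degree $d$ with $\delta$ nodes through the right number of general points. For fixed $\delta$ it is eventually polynomial in $d$ \cite{FM}. G\"ottsche \cite{Go} conjectured that on any smooth projective surface $X$, with a sufficiently ample line bundle $L$, the corresponding number is a universal polynomial in $L^2$, $LK_X$, $K_X^2$ and $c_2(X)$. This was proved by Tzeng \cite{Tz} and by Kool, Shende and Thomas \cite{KST}. It is now known for arbitrary isolated singularities of divisors on smooth varieties of any dimension \cite{Ka,LT,Re,Oh}.

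Ardila and Block \cite{AB} discovered that polynomiality persists on certain singular toric surfaces, and even holds as the surface varies. They also observed that substituting the usual singular Chern classes into G\"ottsche's polynomials gives wrong answers. They asked for a common generalization of the two results, and for an extension to all toric surfaces \cite[Section 7]{AB}.

\subsection{Severi degrees of arbitrary varieties.}
We work over $\CC$ and fix a dimension $n\ge 1$. Varieties are integral and quasi-projective. They need not be normal.

\begin{notation}\label{not:types}
Let $\mm$ be the maximal ideal of $\OO=\CC[[z_1,\dots,z_n]]$. A \emph{type} $a$ is an irreducible constructible set $\Sigma_a\subset \mm^2/\mm^{k_a+1}$ of nonzero jets, all of the same order, which is invariant under coordinate changes and multiplication by units. By finite determinacy, every analytic type of isolated hypersurface singularity is an example. Let $\cod(a)$ be the codimension of $\Sigma_a$ in $\OO/\mm^{k_a+1}$, minus $n$.

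Fix a set of types such that no germ has two of them. A \emph{multisingularity} $\alpha$ is a finite multiset of these types, containing $a$ with multiplicity $\alpha_a$. Put $|\alpha|=\sum\alpha_a$, $\alpha!=\prod\alpha_a!$, $t^\alpha=\prod t_a^{\alpha_a}$, and
\[
\cod(\alpha)=\sum_a\alpha_a\cod(a),\qquad k_\alpha=n+1+\sum_a\alpha_a\binom{n+k_a}{n}.
\]
A finite-dimensional space $V$ of sections of a line bundle is \emph{$\alpha$-ample} if it surjects onto the sections over every subscheme of length at most $k_\alpha$. A line bundle $L$ on a projective variety $X$ is $\alpha$-ample if $H^0(X,L)$ is.

If $V$ is $\alpha$-ample on a smooth $n$-fold $U$, the \emph{Severi degree} $N_\alpha(U,V)$ is the number of divisors in a general $\cod(\alpha)$-dimensional linear subspace of $\PP(V)$ which have exactly $|\alpha|$ singular points on $U$, of the types listed in $\alpha$. For projective $X$ we write $N_\alpha(X,L)=N_\alpha(X_\reg,H^0(X,L))$. For a polytope $\Delta\subset\RR^n$, we write $N_\alpha(\Delta)$ when $U=(\CC^*)^n$ and $V$ is spanned by the monomials in $\Delta\cap\ZZ^n$.
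\end{notation}

Our first result says that the logarithm of the generating series of Severi degrees obeys a Riemann--Roch formula on every variety, with new characteristic classes in place of the Todd class.

\begin{theorem}[Severi degrees 1: Arbitrary variety]\label{thm:main}
For every nonempty multisingularity $\alpha$ and every $n$-dimensional variety $X$ there is a class $S_\alpha(X)\in A_*(X)_\QQ$ with the following properties.
\begin{enumerate}
\item If $X$ is projective and $L$ is $\alpha$-ample, then $N_\alpha(X,L)$ is the coefficient of $t^\alpha$ in
\[
\mathcal N(X,L):=\exp\Big(\sum_{\beta\neq\emptyset}t^\beta\int_X e^{c_1(L)}\cap S_\beta(X)\Big).
\]
\item If $X'\to X$ is \'etale, then $S_\alpha(X)$ pulls back to $S_\alpha(X')$.
\item Let $\pi:\widetilde X\to X$ be a projective resolution which is an isomorphism over $X_\reg$. Then $S_\alpha(X)-\pi_*S_\alpha(\widetilde X)$ is the image of a class in $A_*(X_\sing)_\QQ$ whose formation commutes with \'etale base change.
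\end{enumerate}
\end{theorem}

We call $S_\alpha(X)$ the \emph{Severi classes} of $X$. For smooth $X$, part (1) forces the coefficients of $\mathcal N(X,L)$ to be the known universal polynomials. Part (3) then describes how these must be corrected. The simplest case is an immediate consequence.

\begin{corollary}\label{cor:isolated}
If $X$ is projective with isolated singularities, then
\[
\mathcal N(X,L)=\mathcal N(\widetilde X,\pi^*L)\prod_{p\in X_\sing}F_p(t),
\]
where the power series $F_p$ depends only on the resolution over an \'etale neighborhood of $p$. In particular, it does not depend on $L$.
\end{corollary}

\subsection{Severi degrees of toric varieties.}
For a face $F$ of a lattice polytope, let $\sigma_F$ be its normal cone. Let $\vol(F)$ be its volume, normalized so that a fundamental domain of the lattice in its affine span has volume $1$.

\begin{theorem}[Severi degrees 2: All lattice polytopes]\label{thm:faces}
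There are universal $\QQ$-valued functions $\mu_\beta$ on the pointed rational cones in $\RR^n$ with the following property. For every $n$-dimensional lattice polytope $\Delta$ whose edges have lattice length at least $k_\alpha+n$, the Severi degree $N_\alpha(\Delta)$ is the coefficient of $t^\alpha$ in
\[
\exp\Big(\sum_{\beta\ne\emptyset}t^\beta\sum_{F\text{ face of }\Delta}\mu_\beta(\sigma_F)\vol(F)\Big).
\]
\end{theorem}

The threshold is linear in $\alpha$ and does not depend on the singularities of the toric variety. For a fixed normal fan, $N_\alpha(\Delta)$ is thus a polynomial in the facet parameters. We next let the fan vary.

\begin{notation}\label{not:transverse}
Let $n\ge2$, and let $\Phi$ be the normal fan of a full-dimensional lattice polytope in $\RR^{n-1}$, with primitive inner normals $v_1,\dots,v_s$. For $b\in\ZZ^s$ let $P(b)=\{u:\langle u,v_j\rangle\ge -b^{(j)}\text{ for all }j\}$. Let $\Lambda\subset\ZZ^s$ be the lattice of torus-invariant Cartier divisors of $\Phi$.

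Given $b\in\Lambda$, \emph{slopes} $\cc=(c_1,\dots,c_l)\in\Lambda^l$, and \emph{lengths} $\dd=(d_1,\dots,d_l)\in\ZZ_{>0}^l$, put
\[
b_i=b+d_1c_1+\dots+d_ic_i,\qquad h_i=d_1+\dots+d_i\qquad(0\le i\le l).
\]
The entries of the vectors $c_i-c_{i+1}$ are the \emph{bends}. Suppose that they are non-negative and that each $P(b_i)$ has normal fan $\Phi$. Then the convex hull $\Delta(b,\cc,\dd)$ of the slices $P(b_i)\times\{h_i\}$ is called \emph{$h$-transverse}. Its \emph{pattern} is the list of bends which vanish.
\end{notation}

For $n=2$ these are the $h$-transverse polygons of \cite{AB} with two horizontal edges.

\begin{theorem}[Severi degrees 3: Varying the variety]\label{thm:universal}
Fix $\alpha$, $\Phi$, $l$ and a pattern which occurs. There are a constant $K$, a polynomial $p_\alpha(b,\cc,\dd)$, and a polynomial $q(\cc)$, not identically zero on the slopes with this pattern, such that
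\[
N_\alpha(\Delta(b,\cc,\dd))=p_\alpha(b,\cc,\dd)
\]
whenever all edges have length at least $k_\alpha+n$, all nonzero bends are at least $K$, and $q(\cc)\ne0$. For $n=2$ one may take $q=1$.
\end{theorem}

Our last theorem removes the conditions on edges and vertices. It is the analogue for Severi degrees of the theorems on Ehrhart and vector partition functions. A \emph{linear set} is a set $b_0+\NN b_1+\dots+\NN b_k\subset\ZZ^s$ with $b_1,\dots,b_k$ linearly independent. A function is \emph{piecewise quasipolynomial} if its domain is covered by finitely many linear sets, on each of which it agrees with a polynomial wherever it is defined.

\begin{theorem}[Severi degrees 4: Beyond the ample cone]\label{thm:graded}
Let $U$ be a smooth $n$-fold, and let $R=\bigoplus_{b\in\NN^s}R_b\,y^b$ be a finitely generated graded subalgebra of $\OO(U)[y_1,\dots,y_s]$ with $R_0=\CC$. Then $N_\alpha(U,R_b)$ is piecewise quasipolynomial on the set of $b$ for which $R_b$ is $\alpha$-ample on $U$.
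\end{theorem}

For example, $R$ may be a ring of sections on a Mori dream space. The monomials of a polytope are $\alpha$-ample on the torus as soon as it contains a unimodular simplex dilated by $k_\alpha$. So $N_\alpha$ is piecewise quasipolynomial on all such polytopes $\{u:\langle u,v_j\rangle\ge-b^{(j)}\}$, with fixed $v_j\in\ZZ^n$ and $b\in\NN^s$. Likewise $N_\alpha(d\Delta)$ is eventually quasipolynomial in $d$ for every full-dimensional rational polytope $\Delta$.

\subsection{The relationship with earlier work.}
For nodal curves and $h$-transverse polygons, Theorem \ref{thm:universal} is due to Ardila and Block \cite{AB}. In the same setting, Liu and Osserman \cite{LO} found the correction terms attached to the singular points, and G\"ottsche and Kikwai \cite{GK} studied and conjectured refined versions. These papers use floor diagrams. Where they apply, they give better thresholds and more explicit answers than ours. The lack of an algebro-geometric approach, already for singular surfaces, is pointed out in \cite{BJ}.

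In higher dimension, the case of one node is the degree of the dual variety. It is due to Piene \cite{Pi} for singular varieties, and to Gelfand, Kapranov and Zelevinsky \cite{GKZ} and Matsui and Takeuchi \cite{MT} for toric ones. Esterov \cite{Es} posed the problem of all multisingularities for arbitrary Newton polytopes, in a finer tropical form, and treated the strata of codimension two.

Several of our ingredients have precedents. The translation into Hilbert scheme integrals is that of \cite{Go,LT,Re}. Isolating the small diagonal by inclusion--exclusion was used on smooth varieties by J.~Li \cite{Li} and Rennemo \cite{Re}. We perform it on complexes of vector bundles, reminiscent of those of Scala \cite{Sc}, and expand as in the Mayer expansion of statistical mechanics. This produces canonical local classes with no reference to a tangent bundle. The inner sum in Theorem \ref{thm:faces} has the shape of McMullen's formula for lattice points \cite{Mc}, and we extract its weights with an inner product, following Pommersheim and Thomas \cite{PT}.

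\subsection{Outline.}
Section \ref{sec:hilbert} expresses Severi degrees as Chern numbers. Section \ref{sec:clusters} constructs the Severi classes. In Section \ref{sec:fixed} we fix the variety and prove Theorems \ref{thm:main}, \ref{thm:faces} and \ref{thm:graded}. In Section \ref{sec:varying} we vary it and prove Theorem \ref{thm:universal}. Section \ref{sec:examples} contains examples, and Section \ref{sec:open} lists what remains open.

\section{Counting divisors with Hilbert schemes}\label{sec:hilbert}

Let $a$ be a type, and let $D=\dim\OO/\mm^{k_a+1}$. For $f\in\Sigma_a$, the colength $\ell_a$ of the ideal $(f)\subset\OO/\mm^{k_a+1}$ depends only on the order of $f$. Let $Q_a$ be the closure of the set of these ideals in the Hilbert scheme. The generators of $(f)$ are the unit multiples of $f$, and they form a dense open subset of $(f)$. Therefore
\begin{equation}\label{eq:dimQ}
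\dim Q_a=\dim\Sigma_a-(D-\ell_a)=\ell_a-\cod(a)-n.
\end{equation}
Also, the pairs $((f),f)$ with $f\in\Sigma_a$ are dense in the vector bundle $\{(\mathfrak a,g):\mathfrak a\in Q_a,\ g\in\mathfrak a\}$, because the latter is irreducible of dimension $\dim\Sigma_a$.

Write $\alpha=(a_i)_{i\in I}$ for an ordered set $I$. Put $\ell_i=\ell_{a_i}$, and $\ell_J=\sum_{j\in J}\ell_j$ for $J\subset I$. For a smooth $n$-fold $U$, let $W_I^\circ(U)$ be the variety of tuples $(x_i,Z_i)_{i\in I}$, where the $x_i\in U$ are distinct and $Z_i$ is a subscheme at $x_i$ whose ideal lies in $Q_{a_i}$ in local coordinates. By \eqref{eq:dimQ} it is irreducible of dimension $\ell_I-\cod(\alpha)$. We write $Z_J=\bigsqcup_{j\in J}Z_j$, and $W_I^\circ(X)=W_I^\circ(X_\reg)$ for singular $X$.

\begin{lemma}\label{lem:count}
Let $V\subset H^0(U,L)$ be $\alpha$-ample. Let $W$ be a projective variety birational to $W_I^\circ(U)$, and let $V\otimes\OO_W\to E$ be a quotient bundle which generically equals the restriction map $V\to H^0(Z_I,L)$. Then
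\begin{equation}\tag{Severi1}\label{eq:S1}
\alpha!\,N_\alpha(U,V)=\int_Wc(E).
\end{equation}
In particular, $N_\alpha(U,V)$ does not change if $U$ is replaced by a dense open subset.
\end{lemma}

\begin{proof}
Let $P\subset W\times\PP(V)$ be the projectivized kernel, and let $P^\circ$ be the analogous bundle over $W_I^\circ(U)$. They are birational and irreducible, of dimension $\dim\PP(V)-\cod(\alpha)$.

Consider a general point $((x_i,Z_i),f)$. Since $V$ surjects onto the sum of the spaces of $k_{a_i}$-jets at the $x_i$, the density statement above shows that $f$ has type $a_i$ at $x_i$ and determines $Z_i$. A singularity at any other given point imposes $n+1$ further conditions on $f$. So $f$ has no other singular point.

Let $\Pi\subset\PP(V)$ be a general linear space of dimension $\cod(\alpha)$. By Bertini's theorem, its preimages in $P$ and $P^\circ$ are finite and reduced, and lie in any prescribed common dense open subset. Each of their points gives a divisor that we wish to count. Conversely, each such divisor gives $\alpha!$ points of $P^\circ$, one for each labeling of its singular points. The number of points is
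\[
\int_{W\times\Pi}c_{\ell_I}(E\boxtimes\OO(1))=\int_Wc_{\ell_I-\cod(\alpha)}(E).
\]
The last assertion follows because a pair $(W,E)$ always exists: resolve the rational map to the Grassmannian of quotients of $V$.
\end{proof}

Formula \eqref{eq:S1} holds on any variety, but it integrates over a space of configurations spread out over all of $X$. Our next task is to reduce it to configurations concentrated at one point.

\section{Cluster decomposition and Severi classes}\label{sec:clusters}

\subsection{Cluster complexes.}
Let $X$ be any $n$-dimensional variety. Define $W_I=W_I(X)$ to be the closure of $W_I^\circ(X)$ in
\[
X^I\times\prod_{\emptyset\ne J\subset I}\Hilb^{\ell_J}(X).
\]
At every point of $W_I$ the cycle of $Z_J$ is $\sum_{j\in J}\ell_jx_j$, and $Z_J\subset Z_{J'}$ for $J\subset J'$, since these are closed conditions. In particular $W_I\to X^I$ is proper. For each partition of $I$ into blocks $P$, the projection $W_I\to\prod_PW_P$ is proper and birational.

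For a line bundle $L$ on $X$, let $E_J(L)$ be the vector bundle on $W_I$ with fiber $H^0(Z_J,L)$, and put $E_\emptyset(L)=0$.

\begin{definition}
For a nonempty $B\subset I$, the \emph{cluster complex} $K_B(L)$ is the total complex of the cube of restriction maps between the $E_J(L)$ with $J\subset B$:
\[
E_B(L)\longrightarrow\bigoplus_{|J|=|B|-1}E_J(L)\longrightarrow\cdots\longrightarrow\bigoplus_{|J|=1}E_J(L),
\]
with $E_B(L)$ in degree $0$. Let $D_B\subset W_I$ be the closed set where the $x_j$ with $j\in B$ all coincide, and let $x:D_B\to X$ be their common value.
\end{definition}

\begin{lemma}\label{lem:exact}
The complex $K_B(L)$ is exact outside $D_B$. In the Grothendieck group of vector bundles on $W_I$ we have $[E_I(L)]=\sum_{\emptyset\neq B\subset I}[K_B(L)]$.
\end{lemma}

\begin{proof}
At a point outside $D_B$ we can split $B$ into nonempty sets $B_1$ and $B_2$ with $x_i\neq x_j$ for $i\in B_1$ and $j\in B_2$. Then $Z_J$ contains the disjoint union of $Z_{J\cap B_1}$ and $Z_{J\cap B_2}$, and equals it because the lengths agree. The fiber of the cube is therefore the direct sum of the cubes $J\mapsto E_{J\cap B_1}$ and $J\mapsto E_{J\cap B_2}$. Each of these consists of identity maps in at least one direction, so its total complex is exact. The second assertion is M\"obius inversion of $[K_B]=\sum_{J\subset B}(-1)^{|B\setminus J|}[E_J]$.
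\end{proof}

\subsection{Localized Chern characters.}
We recall the facts we need from \cite[Section 18.1]{Fu}. A bounded complex $K$ of vector bundles on $W$, exact outside a closed set $D$, has a localized Chern character $\ch^D(K)=\sum_{j\ge0}\ch^D_j(K)$. This is a bivariant class. It gives maps $A_*(W')_\QQ\to A_*(W'\cap D)_\QQ$ for closed $W'\subset W$, and it commutes with proper push-forward, flat pull-back and Chern classes. It is additive on exact sequences of complexes and compatible with enlarging $D$. For $D=W$ it is the usual Chern character. Finally, for a coherent sheaf $\mathcal F$ on $W'$,
\begin{equation}\label{eq:RR}
\ch^D(K)\cap\tau(\mathcal F)=\sum_i(-1)^i\tau\big(\mathcal H^i(K\otimes\mathcal F)\big)\quad\text{in }A_*(W'\cap D)_\QQ,
\end{equation}
where $\tau$ is the Riemann--Roch map \cite[Example 18.3.12]{Fu}. The classes $\tau(\mathcal F)$ span $A_*(W')_\QQ$.

\begin{lemma}\label{lem:twist}
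As maps $A_*(W')_\QQ\to A_*(W'\cap D_B)_\QQ$, for any closed $W'\subset W_I$,
\[
\ch^{D_B}(K_B(L))=e^{c_1(x^*L)}\ch^{D_B}(K_B(\OO_X)).
\]
\end{lemma}

\begin{proof}
Let $p:W_I\times X\to W_I$ be the projection, and let $\mathcal K$ be the total complex of the cube of sheaves $\OO_{Z_J}$, $J\subset B$. Let $\mathcal G^i$ be the cohomology sheaves of $\mathcal K\otimes p^*\mathcal F$. Since $Z_B$ is finite over $W_I$,
\[
\mathcal H^i(K_B(L)\otimes\mathcal F)=p_*(\mathcal G^i\otimes L).
\]
By Lemma \ref{lem:exact}, $\mathcal G^i$ is supported over $W'\cap D_B$, hence on the graph of $x$. So it has a finite filtration whose quotients are sheaves on the reduced graph. On such a sheaf, tensoring with $L$ is the same as tensoring with $x^*L$. Thus $[p_*(\mathcal G^i\otimes L)]=[x^*L]\cdot[p_*\mathcal G^i]$ in the Grothendieck group of coherent sheaves on $W'\cap D_B$. Now apply \eqref{eq:RR}.
\end{proof}

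\subsection{Severi classes.}
The total Chern class equals $\exp(\sum_{j\ge1}(-1)^{j-1}(j-1)!\ch_j)$. Let $h$ be a variable of degree $1$, and define
\[
\varphi_B(h)=\exp\Big(\sum_{j\ge1}(-1)^{j-1}(j-1)!\,\big[e^h\ch^{D_B}(K_B(\OO_X))\big]_{\deg j}\Big)-1.
\]
Each term contains a localized factor, so $\varphi_B(h)$ takes values in cycles supported on $D_B$. By Lemma \ref{lem:twist}, if we put $h=c_1(x^*L)$ and forget the support, we obtain $c(K_B(L))-1$.

A \emph{hypergraph} on $I$ is a set $H$ of nonempty subsets of $I$. Its \emph{components} are the blocks of the finest partition of $I$ such that each $B\in H$ lies in a block. If $H$ is connected, then $\bigcap_{B\in H}D_B=D_I$. We may therefore write
\begin{equation}\label{eq:connected}
\sum_{H\text{ connected}}\ \Big(\prod_{B\in H}\varphi_B(h)\Big)\cap[W_I]=\sum_{j\ge0}h^jC_j,\qquad C_j\in A_*(D_I)_\QQ,
\end{equation}
taking the factors in an order fixed once for each $\alpha$. When $|I|=1$, the empty hypergraph counts as connected.

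\begin{definition}
The \emph{Severi class} of $X$ is
\[
S_\alpha(X)=\frac1{\alpha!}\sum_{j=0}^nj!\,\{x_*C_j\}_j,
\]
where $\{\,\cdot\,\}_j$ denotes the component of dimension $j$.
\end{definition}

If $X$ is projective, we put $h=c_1(x^*L)$ in \eqref{eq:connected} and take degrees to get
\begin{equation}\label{eq:cumulant}
\alpha!\int_Xe^{c_1(L)}\cap S_\alpha(X)=\sum_{H\text{ connected}}\ \int_{W_I}\prod_{B\in H}\big(c(K_B(L))-1\big).
\end{equation}

\section{Polynomiality of Severi degrees: a fixed variety}\label{sec:fixed}

\subsection{The exponential formula and locality.}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove the three properties in turn.

\medskip
\noindent\emph{Step 1. The exponential formula.}
Since $L$ is $\alpha$-ample, $E_I(L)$ is a quotient of the trivial bundle with fiber $H^0(X,L)$. Lemmas \ref{lem:count} and \ref{lem:exact} give
\begin{equation}\tag{Severi2}\label{eq:S2}
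\alpha!\,N_\alpha(X,L)=\int_{W_I}\prod_{B}c(K_B(L))=\sum_H\int_{W_I}\prod_{B\in H}\big(c(K_B(L))-1\big),
\end{equation}
where $H$ runs over all hypergraphs on $I$. If $B$ lies in the component $P$ of $H$, then $K_B(L)$ is pulled back from $W_P$. As $W_I\to\prod_PW_P$ is birational, the integral indexed by $H$ is the product of the integrals indexed by its components. Let $\alpha_P$ be the multiset $(a_i)_{i\in P}$. By \eqref{eq:cumulant},
\[
\alpha!\,N_\alpha(X,L)=\sum_{\text{partitions of }I}\ \prod_{\text{blocks }P}\alpha_P!\int_Xe^{c_1(L)}\cap S_{\alpha_P}(X).
\]
The right side is $\alpha!$ times the coefficient of $t^\alpha$ in $\mathcal N(X,L)$.

\medskip
\noindent\emph{Step 2. \'Etale maps.}
Let $\psi:X'\to X$ be \'etale. Let $\Omega\subset X'^I$ be the set where $\psi(x_i')=\psi(x_j')$ implies $x_i'=x_j'$. It contains the small diagonal, and it is open because $\psi$ is unramified. Over $\Omega$, a family of finite subschemes supported at the $\psi(x_i')$ lifts uniquely to an isomorphic family supported at the $x_i'$. Closure commutes with \'etale base change, so
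\[
W_I(X')|_\Omega\cong W_I(X)\times_{X^I}\Omega,\qquad D_I(X')\cong D_I(X)\times_XX',
\]
compatibly with the cluster complexes. The classes $C_j$ can be computed on any open neighborhood of $D_I$. They therefore commute with pull-back, and so do their push-forwards under $x$.

\medskip
\noindent\emph{Step 3. Resolutions.}
Let $W$ be the closure of $W_I^\circ(X)$ in $W_I(X)\times W_I(\widetilde X)$. It maps properly and birationally to both factors, so both Severi classes can be computed on $W$. It carries families $Z_J\subset X$ and $\widetilde Z_J\subset\widetilde X$. We have $\widetilde Z_J\subset\pi^{-1}(Z_J)$ generically, and hence everywhere by flatness. This gives a map $K_B\to\widetilde K_B$ between the cluster complexes of the trivial line bundles.

Both complexes are exact outside the set $D_B\subset W$ defined using the points of $X$. At a point of $D_B$ lying over $X_\reg$, the map is an isomorphism. So its cone $M_B$ is exact outside $D_B'=D_B\cap x^{-1}(X_\sing)$, and $\ch^{D_B}(\widetilde K_B)-\ch^{D_B}(K_B)$ is the image of $\ch^{D_B'}(M_B)$.

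Substitute this into \eqref{eq:connected} and expand. The terms involving no $M_B$ give $\pi_*S_\alpha(\widetilde X)$. Every other term is a class on $D_I\cap x^{-1}(X_\sing)$. Their push-forwards define the required class, which commutes with \'etale base change as in Step 2.
\end{proof}

\subsection{The sum over faces.}

\begin{proof}[Proof of Theorem \ref{thm:faces}]
Let $X$ be a toric variety with torus $T=(\CC^*)^n$. The spaces $W_I$ and $D_B$ and the complexes $K_B(\OO_X)$ are $T$-equivariant. Applying \eqref{eq:connected} on the mixed spaces of \cite{EG} lifts $S_\alpha(X)$ to an equivariant class, compatibly with restriction to invariant open sets. Let $S^T_\alpha(X)$ be its image in the equivariant Borel--Moore homology $H^T_*(X,\QQ)$.

For a cone $\sigma$ of the fan, let $V(\sigma)$ be the closure of the corresponding orbit. Let $M_\sigma\subset\QQ^n$ be the orthogonal complement of $\sigma^\perp$ for the standard inner product. The equivariant homology of the orbit is free over $\Sym(\QQ^n/\sigma^\perp)\cong\Sym M_\sigma$ on the fundamental class. It lies in even degrees, so the long exact sequences of the orbit stratification break into short ones. Hence, as vector spaces,
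\[
H_*^T(X,\QQ)=\bigoplus_\sigma\Sym(M_\sigma)\cdot[V(\sigma)].
\]
Restriction to an invariant open set deletes the summands of the missing cones. So the coefficient of $[V(\sigma)]$ in $S_\alpha^T(X)$ can be read off from the affine toric variety of $\sigma$, and depends only on $\sigma$. Let $\mu_\alpha(\sigma)$ be its constant term. Forgetting the torus action, $S_\alpha(X)$ is homologous to $\sum_\sigma\mu_\alpha(\sigma)[V(\sigma)]$.

Now let $(X,L)$ be the polarized toric variety of $\Delta$. Then $\int_{V(\sigma_F)}e^{c_1(L)}=\vol(F)$. Gonz\'alez and Zhu \cite{GZ} proved that for $n\ge2$, if all edges have length at least $k+n-2$, then $L$ is $k$-jet ample. It then separates all subschemes of length at most $k+1$. So our $L$ is $\alpha$-ample, which is also clear for $n=1$. Theorem \ref{thm:main} and Lemma \ref{lem:count} finish the proof.
\end{proof}

\subsection{Beyond the ample cone.}

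\begin{proof}[Proof of Theorem \ref{thm:graded}]
We first reduce to modules over a standard multigraded ring.

\medskip
\noindent\emph{Step 1. Linear sets.}
Let $g_1,\dots,g_m\in\NN^s\setminus\{0\}$ be the degrees of nonzero generators of $R$. For $b$ in the cone that they span, consider the polytope
\[
\Xi(b)=\Big\{e\in\RR^m_{\ge0}:\sum e_ig_i=b\Big\}.
\]
Refining the chamber decomposition, we cover this cone by finitely many rational simplicial cones on which $\Xi$ is Minkowski linear. Choose integer generators $b_1,\dots,b_k$ of such a cone for which the $\Xi(b_j)$ are lattice polytopes. The lattice points of the cone form finitely many linear sets $b_0+\sum\NN b_j$.

It is enough to prove polynomiality at the points $b_0+\sum d_jb_j$ with all $d_j$ large. The remaining points form finitely many linear sets of the same kind with fewer generators, so we may then induct on $k$.

Let $M_\dd=R_{b_0+\sum d_jb_j}$ and $M=\bigoplus_{\dd\in\NN^k}M_\dd$. The polyhedron
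\[
\Big\{(e,\dd)\ge0:\ \sum e_ig_i=b_0+\sum d_jb_j\Big\}
\]
has recession cone generated by the lattice vectors $(v,\mathbf e_j)$, where $v$ is a vertex of $\Xi(b_j)$. So its lattice points form finitely many translates of the semigroup generated by these vectors. Thus $M$ is a finitely generated module over $\bigotimes_j\Sym R_{b_j}$. It defines a coherent sheaf $\mathcal F$ on the corresponding product $Y$ of projective spaces, with $M_\dd=H^0(Y,\mathcal F(\dd))$ when all $d_j$ are large.

\medskip
\noindent\emph{Step 2. Polynomiality.}
We may assume that some $M_\dd$ is $\alpha$-ample. Choose nonzero $f_j\in R_{b_j}$, and shrink $U$ so that they are units. We get a morphism $\psi$ from $U$ to the affine chart of $Y$ where the $f_j$ do not vanish. The sections of $\mathcal F$ on this chart form the submodule $\bigcup_\dd f^{-\dd}M_\dd$ of $\OO(U)$. Hence $\mathcal F\to\psi_*\OO_{Z_I}$ is surjective at every point of $W_I^\circ(U)$, and this defines a morphism from $W_I^\circ(U)$ to the Quot scheme of $\mathcal F$.

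Choose a smooth projective birational model $W$ of $W_I^\circ(U)$ on which this map is regular. Let $\mathcal Q$ be the quotient sheaf on $W\times Y$, and let $p$ be the projection to $W$. When all $d_j$ are large, Serre vanishing shows that $M_\dd\otimes\OO_W$ surjects onto the vector bundle $p_*\mathcal Q(\dd)$. By Grothendieck--Riemann--Roch, the Chern character of this bundle is polynomial in $\dd$. So is its total Chern class, and \eqref{eq:S1} gives the result.
\end{proof}

\section{Polynomiality of Severi degrees: varying the variety}\label{sec:varying}

We now prove Theorem \ref{thm:universal}. The difficulty is that the singularities, and with them the spaces $W_I$, run through an unbounded family. We will degenerate these spaces so that the slopes enter only through coefficients of equations and weights of a torus action.

\subsection{The local models.}
Fix the pattern, and let $\mathcal C$ be the complex vector space spanned by the slope vectors $\cc$ with that pattern. For a maximal cone $\tau$ of $\Phi$, let $u_\tau:\Lambda\to\ZZ^{n-1}$ be the linear map with $\langle u_\tau(b),v_j\rangle=-b^{(j)}$ for $v_j\in\tau$. Let $B=\Spec\CC[\tau^\vee\cap\ZZ^{n-1}]$.

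Each vertex of $\Delta(b,\cc,\dd)$ has the form $(u_\tau(b_i),h_i)$. For $i=0$ or $i=l$, its affine chart is $B\times\Aff^1$. For $0<i<l$, the edges going up and down have primitive directions
\begin{equation}\label{eq:weights}
(u_\tau(c_{i+1}),1)\qquad\text{and}\qquad(-u_\tau(c_i),-1).
\end{equation}
Call the corresponding monomials $x$ and $w$, and put $m=u_\tau(c_{i+1}-c_i)$. The point is a vertex exactly when $m\ne0$, and then its chart is
\[
X_g=\{xw=g\}\subset Y:=B\times\Aff^2,\qquad g=\chi^m.
\]

The numbers $\langle m,v_j\rangle$ for $v_j\in\tau$ are bends. So the pattern determines the face $F$ of $\tau^\vee$ which contains $m$ in its relative interior. Embed $B$ in $\Aff^e$ by monomials $z=(z^{(1)},\dots,z^{(e)})$, of which the first $e'$ are those lying in $F$. Put $f=z^{(1)}\cdots z^{(e')}$ and $B^\circ=\{f\neq0\}$. Given $M$, if the nonzero bends are large enough, we can write
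\begin{equation}\label{eq:deep}
g=\prod_{k\le e'}(z^{(k)})^{m_k}\qquad\text{with all }m_k\ge M.
\end{equation}

Let $H_I(Y)\subset Y^I\times\Hilb^{\ell_I}(Y)$ be the closed set of tuples $((y_i),Z)$ such that $Z$ has cycle $\sum\ell_iy_i$. It is proper over $Y^I$. We write $z_i\in B$ for the projection of $y_i$. Let $G_I(g)\subset H_I(Y)\times\Aff^1$ be the closure of
\[
\bigcup_{\eps\ne0}W_I^\circ(X_{\eps g})\times\{\eps\}.
\]
It is flat over $\Aff^1$, and its fiber over $1$ is the closure of $W_I^\circ(X_g)$. Let $\Gamma_I(g)$ be its fiber over $0$. We make the same definitions with $g$ replaced by $1$. A unit $u$ acts on subschemes by $(z,x,w)\mapsto(z,u(z)x,w)$. We will use three properties.

\begin{itemize}
\item[(a)] $\Gamma_I(1)$ is invariant under the big torus $\widehat T$ of $Y$, since $\widehat T$ acts on $G_I(1)$ by rescaling $\eps$.
\item[(b)] Where all $z_i$ lie in $B^\circ$, we have $G_I(g)=g\cdot G_I(1)$.
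\item[(c)] Let $I$ be partitioned into blocks $P$. Where $z_i\ne z_j$ for all $i,j$ in different blocks, $G_I(g)$ is the fiber product over $\Aff^1$ of the $G_P(g)$. Indeed, both are flat over $\Aff^1$ and they agree for $\eps\neq0$.
\end{itemize}

\subsection{The limit has no components over the zeros of $g$.}
Let $\KK$ be the field of Puiseux series, with valuation ring $\oo$. The valuation of a vector is the least valuation of its entries. For two $\oo$-points of a scheme, write $\zeta\equiv_\nu\zeta'$ if they agree modulo the elements of valuation at least $\nu$.

\begin{lemma}\label{lem:estimates}
Let $S$ be a reduced quasi-projective scheme over $\CC$, and let $\phi$ be a regular function on $S$.
\begin{enumerate}
\item There is $\eta>0$ such that for every $\zeta\in S(\oo)$ with $0<\val\phi(\zeta)<\infty$, there is $\zeta'\in S(\oo)$ with $\phi(\zeta')=0$ and $\zeta'\equiv_{\eta\val\phi(\zeta)}\zeta$.
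\item Let $\Psi$ be a morphism from $\{\phi\ne0\}$ to a projective space. There is $C$ such that, if $\zeta\equiv_\nu\zeta'$ and $\nu>C\val\phi(\zeta)$, then $\Psi(\zeta)\equiv_{\nu-C\val\phi(\zeta)}\Psi(\zeta')$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $S$ is affine.

(1) Greenberg's theorem \cite{Gr} attaches to a system of polynomial equations over $\CC[[t]]$ two constants $c_0$ and $c_1$, such that for large $\nu$ every solution modulo $t^\nu$ is congruent modulo $t^{\lfloor\nu/c_0\rfloor-c_1}$ to an exact solution. Apply it to the equations of $\{\phi=0\}$. They have coefficients in $\CC$, so the same constants serve over every $\CC[[t^{1/k}]]$, with uniformizer $t^{1/k}$. Taking $k$ large and divisible gives the claim with $\eta=1/(2c_0)$.

(2) There are finitely many tuples of regular functions on $S$, each representing $\Psi$ wherever it does not vanish, with no common zero on $\{\phi\ne0\}$. Their entries generate an ideal containing some $\phi^C$ with $C\ge1$. So one tuple has valuation at most $C\val\phi(\zeta)$ at $\zeta$, and it has the same valuation at $\zeta'$. Dividing by an element of that valuation gives the claim.
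\end{proof}

\begin{proposition}\label{prop:novertical}
There is a constant $M$ such that, for all $g$ as in \eqref{eq:deep}, the open set where all $z_i$ lie in $B^\circ$ is dense in $\Gamma_I(g)$.
\end{proposition}

\begin{proof}
Any closed point of $\Gamma_I(g)$ is the reduction of a point $(\zeta,\eps)\in G_I(g)(\oo)$ with $0<\val\eps<\infty$, such that over $\KK$ we have $\zeta\in W_I^\circ(X_{\eps g})$ and $z_i\in B^\circ$. It suffices to find $\zeta'\in\Gamma_I(g)(\oo)$ with the same reduction and with all $z_i'\in B^\circ(\KK)$. Below, $\eta>0$ and $C\ge1$ come from finitely many applications of Lemma \ref{lem:estimates} which do not involve $g$. We choose $M$ with $\eta M>(|I|+2)C$.

\medskip
\noindent\emph{Step 1. Blocks.}
Let $\rho_i=\val f(z_i)$. Declare $i\sim j$ if $\val(z_i-z_j)>\rho_i$. This forces $\rho_i=\rho_j$, so it is an equivalence relation. For each block $P$, let $\rho_P$ be the common value, let $z_P$ be one of its points $z_i$, and let $\zeta_P$ be the part of $\zeta$ indexed by $P$. For $i$ and $j$ in different blocks,
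\begin{equation}\label{eq:apart}
\val(z_i-z_j)\le\min(\rho_i,\rho_j).
\end{equation}

\medskip
\noindent\emph{Step 2. Moving one block.}
Put $u=g/g(z_P)$ and $\eps_P=\eps g(z_P)$. By \eqref{eq:deep}, $\val\eps_P\ge\val\eps+M\rho_P$. In the coordinates $\xi=(z-z_P)/f(z_P)$ on $\Aff^e$, the points of the block have $\val\xi>0$, and
\[
u=\prod_{k\le e'}\Big(1+\frac{f(z_P)}{z_P^{(k)}}\,\xi^{(k)}\Big)^{m_k}\in\oo[\xi],\qquad u(0)=1.
\]
So in these coordinates $u$ acts by an automorphism, defined over $\oo$, of an open set containing the block. It therefore preserves congruences, however large the $m_k$ are. The change of coordinates and its inverse are instances of two fixed morphisms
\[
H_P(\Aff^{e+2})\times\Aff^e\times(\Aff^1\setminus\{0\})\to H_P(\Aff^{e+2}),
\]
evaluated at the center $z_P$ and the scale $f(z_P)$. By Lemma \ref{lem:estimates}(2), the action of $u$ in the original coordinates lowers the level of a congruence by at most $C\rho_P$.

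Now $(u^{-1}\zeta_P,\eps_P)$ is an $\oo$-point of $G_P(1)$. By Lemma \ref{lem:estimates}(1), $u^{-1}\zeta_P$ is congruent at level $\eta\val\eps_P$ to some $\zeta_P''\in\Gamma_P(1)(\oo)$. Put $\zeta_P'=u\zeta_P''$. Then
\[
\zeta_P'\equiv_\nu\zeta_P\qquad\text{for }\nu=\eta\val\eps+(\eta M-C)\rho_P.
\]
Since $\nu>\rho_P$, the points of $\zeta_P'$ lie over $B^\circ(\KK)$, and \eqref{eq:apart} still holds for them. As $u$ is a scalar multiple of $g$, properties (a) and (b) give $\zeta_P'\in\Gamma_P(g)(\oo)$.

\medskip
\noindent\emph{Step 3. Reassembling.}
Order the blocks so that $\rho_{P_1}\ge\rho_{P_2}\ge\cdots$, and add them one at a time. The union of two subschemes is a morphism where their supports are disjoint. By \eqref{eq:apart} and Lemma \ref{lem:estimates}(2), with $\phi$ a product of differences of coordinates, adding $P_j$ lowers the level by at most $C\rho_{P_j}$. By induction, the unions of the first $j$ blocks before and after moving are congruent at level
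\[
\eta\val\eps+(\eta M-jC)\rho_{P_j}>0.
\]
The union $\zeta'$ of all the $\zeta_P'$ therefore has the same reduction as $\zeta$. It lies in $\Gamma_I(g)$ by (c).
\end{proof}

\subsection{The class of the limit.}
The torus $T$ of $X_g$ is the subtorus of $\widehat T$ which preserves the equation $xw=g$.

\begin{proposition}\label{prop:class}
There are a class $\gamma\in A_*^{\widehat T}(H_I(Y))$ and a dense Zariski open subset of $\mathcal C$ with the following property. If $\cc$ lies in this subset and its nonzero bends are large, then the $T$-equivariant class of the closure of $W_I^\circ(X_g)$ is the restriction of $\gamma$. For $n=2$, largeness alone suffices.
\end{proposition}

\begin{proof}
The torus $T$ acts on $G_I(g)$ and fixes $\eps$, so the class in question is $[\Gamma_I(g)]$. By Proposition \ref{prop:novertical} and (b), this cycle is obtained by restricting $[\Gamma_I(1)]$ over $B^\circ$, acting by $g$, and taking the closure.

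Let $A$ be a component of $\Gamma_I(1)$ whose general point lies over $B^\circ$. Partition $I$ according to which $z_i$ coincide at that point. Let $A^\circ\subset A$ be the open set where all $z_i$ lie in $B^\circ$ and no further coincidences occur, and let $z_P$ be the common point of the block $P$. By (c), $A^\circ$ is the corresponding open subset of a product of components of the $\Gamma_P(1)$. By (a), it is invariant under rescaling $x$ on each block separately. Hence $g\cdot A^\circ$ is also obtained by multiplying $x$, on each block $P$, by
\[
\frac{\chi^m(z)}{\chi^m(z_P)}=\exp\Big(\log\frac{\chi^m(z)}{\chi^m(z_P)}\Big).
\]
On an infinitesimal neighborhood of $z_P$, the logarithm is nilpotent and additive in $m$. So this expression is polynomial in $m$, and it makes sense for all $\cc\in\mathcal C$.

We obtain an algebraic family over $\mathcal C$ of locally closed $\widehat T$-invariant subvarieties of $H_I(Y)$, each isomorphic to $A^\circ$. Over a dense open subset of $\mathcal C$, the closure of this family is flat, and the cycle of each fiber is the closure of the corresponding member. Any two of these cycles are $\widehat T$-equivariantly rationally equivalent, as one sees by joining their parameters with a line. Summing over $A$ with multiplicities defines $\gamma$.

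For $n=2$, the family depends only on the single bend $|m|$, so only finitely many of its values are excluded.
\end{proof}

\subsection{Polynomiality in the slopes.}
We use equivariant multiplicities \cite[Section 4]{Br}. Let $p$ be a fixed point of a torus action such that all weights of the Zariski tangent space are nonzero. Every equivariant Chow class then has a multiplicity $e_p$, a rational function on the Lie algebra whose denominator divides the product of these weights. It is local, and compatible with closed embeddings, with products, and with subtori on which the weights stay nonzero. If all fixed points of a projective variety $W$ are of this kind, the integral of an equivariant Chern class $c$ is $\sum_pe_p[W]\,c|_p$.

These facts apply to $H_I$ of any toric variety. Its fixed points are given by monomial ideals. A monomial ideal $\mathfrak a$ in an affine chart admits no nonzero homomorphism of weight zero to the quotient by $\mathfrak a$, since distinct monomials have distinct weights.

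\begin{proof}[Proof of Theorem \ref{thm:universal}]
Choose $K$ and $q$ so that Proposition \ref{prop:class} applies to every vertex and every nonempty subset of $I$. For $n=2$ take $q=1$.

\medskip
\noindent\emph{Step 1. Rationality.}
Let $X$ be the toric variety of $\Delta=\Delta(b,\cc,\dd)$. Apply \eqref{eq:S1} to the closure of $W_I^\circ(X)$ in $H_I(X)$, and localize. At a fixed point, each $x_i$ is the point of $X$ belonging to some vertex $v$. Near it, the closure is a product of the analogous closures for the charts $U_v$. So $\alpha!\,N_\alpha(\Delta)$ is the degree zero part of
\begin{equation}\tag{Severi3}\label{eq:S3}
\sum_{I=\bigsqcup I_v}\ \prod_v\ \sum_{p\in H_{I_v}(U_v)^T}e_p\Big[\,\overline{W_{I_v}^\circ(U_v)}\,\Big]\prod_{\omega}(1+\omega+v),
\end{equation}
where $\omega$ runs over the weights of the structure sheaf of the subscheme at $p$.

Suppose that $U_v=X_g$. If $M\ge\ell_I$ in \eqref{eq:deep}, then $g$ vanishes on the subscheme at $p$, so $p$ is one of the finitely many $\widehat T$-fixed points of $H_{I_v}(Y)$. The characters of $\widehat T$ which are trivial on $T$ are the powers of $xw/g$. After enlarging $K$, none of the finitely many tangent weights at these fixed points is such a power. By Proposition \ref{prop:class}, we may therefore sum over all $\widehat T$-fixed points, using the fixed rational functions $e_p(\gamma)$ restricted to $T$. This restriction substitutes the weights \eqref{eq:weights} for $x$ and $w$, and these are affine functions of $\cc$. The charts $B\times\Aff^1$ depend on $\cc$ only through the same substitution. Finally, each vertex $v$ is polynomial in $(b,\cc,\dd)$.

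Hence $N_\alpha(\Delta)=\mathcal R(b,\cc,\dd;\xi)$ for one rational function $\mathcal R$, where $\xi$ is the equivariant parameter. It is polynomial in $(b,\dd)$. Its denominator is a nonzero polynomial in $\xi$ for every $\cc$ under consideration.

\medskip
\noindent\emph{Step 2. Polynomiality.}
Fix such a $\cc$. The pairs $(b,\dd)$ allowed in the theorem include arbitrarily large boxes of lattice points: take the $d_i$ large, and then take $b$ near a large multiple of an ample divisor. On these boxes $\mathcal R$ is an integer independent of $\xi$. So each coefficient of $\mathcal R$, as a polynomial in $(b,\dd)$, takes at $\cc$ a rational value independent of $\xi$. By interpolation, the denominator of this value is bounded in terms of the degree of $\mathcal R$ in $(b,\dd)$ alone.

Our $\cc$ include all lattice points of a translated open cone in the real span of the slopes, outside a hypersurface. They are Zariski dense, so each coefficient is a rational function of $\cc$ only. If its reduced denominator were not constant, this would remain so on a general lattice ray in the cone. But a rational function of one variable whose values at all large integers have bounded denominators is a polynomial. Thus $\mathcal R$ is a polynomial in $(b,\cc,\dd)$.
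\end{proof}

\begin{remark}
For $n=2$, formula \eqref{eq:S3} involves only the vertices and the slopes next to them. In the coordinates of \cite{AB}, the resulting polynomial is therefore independent of how the left and right vertices interlace.
\end{remark}

\section{Explicit examples}\label{sec:examples}

We compare our formulas with three cases which can be computed independently. Here all prescribed singularities are nodes, and $t$ is a single variable.

\subsection{One node.}
The coefficient of $t$ in $\log\mathcal N(X,L)$ is the degree of the dual variety. In terms of the Chern--Mather classes $c_j^M(X)\in A_j(X)$, it equals \cite{Pi}
\[
\sum_j(-1)^{n-j}(j+1)\int c_1(L)^j\cap c_j^M(X).
\]
For a polytope this becomes the formula of \cite{MT},
\[
\sum_F(-1)^{n-\dim F}(\dim F+1)!\,\mathrm{Eu}(\sigma_F)\vol(F),
\]
where $\mathrm{Eu}$ is the local Euler obstruction. The weights $\mu_\beta$ play the role of the Euler obstruction for all multisingularities.

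\subsection{Pl\"ucker's formulas.}
Let $X$ be a smooth curve, and put $d=\deg L$ and $k=\deg K_X$. For two nodes we have $W_I=X\times X$ and $Z_I=2x_1+2x_2$. With $D$ the diagonal, and subscripts denoting pull-backs from the factors,
\[
c(K_I(L))=\frac{(1+L_2-2D)(1+L_2+K_2-2D)}{(1+L_2)(1+L_2+K_2)}.
\]
Since $D^2=-k$, formula \eqref{eq:cumulant} gives
\[
\log\mathcal N(X,L)=(2d+k)\,t-(6d+5k)\,t^2+\cdots.
\]
At $d=k=4$ the coefficient of $t^2$ in $\mathcal N$ is $28$, the number of bitangents of a plane quartic. If $X$ has $\kappa$ ordinary cusps, and $k$ now refers to its normalization, Pl\"ucker's formulas add $\kappa(-t+\frac72t^2+\cdots)$. This is the shape predicted by Corollary \ref{cor:isolated}.

\subsection{The surface singularities $xw=z^c$.}
For $c\ge3$ and the minimal resolution, the results of \cite{LO} give
\[
\log F_p=-c\,t+\tfrac92\,c\,t^2+\cdots,
\]
which is polynomial in $c$, in agreement with Theorem \ref{thm:universal}. This accounts for the constant terms $4$ and $8c-76$ in the example of \cite[Section 6.2]{AB}. The expression for two nodes in the arXiv version of that example has a further term $4(d_1c+d_0)(d_2-1)c$. Corollary \ref{cor:isolated} shows that such a term cannot occur, since the correction is independent of the line bundle.

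\section{Further directions and open problems}\label{sec:open}

Our theorems determine the structure of Severi degrees, but leave several quantitative questions unanswered.

\begin{itemize}
\item We have no closed formula for the weights $\mu_\beta(\sigma)$ or the series $F_p$. Can they be expressed through volumes of polyhedra attached to $\sigma$, as the Euler obstruction can?
\item We do not know whether the condition $q(\cc)\neq0$ in Theorem \ref{thm:universal} is needed for $n\ge3$. It enters only through generic flatness in Proposition \ref{prop:class}.
\item The threshold $k_\alpha$ is not optimal, and our constant $K$ is not explicit. For nodal curves, bends larger than the number of nodes suffice \cite{AB}. Is a bound linear in $\cod(\alpha)$ enough in general?
\item Which equisingularity conditions on a family of varieties keep its Severi degrees constant?
\end{itemize}

\end{document}
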